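\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\p{\partial}
\def\e{\varepsilon}
\def\z{\zeta}
\def\ka{\kappa}
\def\la{\lambda}
\def\CC{{\bf C}}
\def\RR{{\bf R}}
\def\PP{{\bf P}}
\def\HH{{\bf H}}
\def\TT{{\bf T}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title[Smooth geodesic rays]
{Smooth geodesic rays of K\"ahler metrics on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geodesic rays issuing from a K\"ahler metric on $\PP^n$ in the directions
of gradient holomorphic vector fields are shown to be all smooth, with
non-degenerate limits, exactly when the metric comes from a strongly convex
norm. Neither a symmetry of the metric nor an arithmetic condition on the
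vector field is required. For such metrics, the plurisubharmonic envelopes
with poles along a linear subspace have smooth free boundaries for all Lelong
numbers in $(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Geodesics in the space of K\"ahler metrics are solutions of a homogeneous
complex Monge-Amp\`ere equation \cite{M,S2,D1}, and Donaldson \cite{D1}
proposed to test the existence of canonical metrics along geodesic rays.
Phong and Sturm \cite{PS} have attached a ray to each test configuration and
each initial metric. But these rays are only generalized solutions. They are
$C^{1,1}$ \cite{CTW} and need not be $C^2$ \cite{SZ}. Even in the simplest
direction, that of a holomorphic vector field on $\PP^1$, Ross and Witt
Nystr\"om \cite{RW3} have found initial metrics for which the solution
degenerates completely on an open set. On the positive side, the ray in the
direction of a vector field is smooth if the initial metric is invariant under
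the corresponding torus. When the torus is a circle, this persists for nearby
metrics by Donaldson's openness theorem \cite{D2}.

\smallskip
Here we determine the metrics on $\PP^n$ for which none of these rays
degenerates. Set $E=\CC^{n+1}$ and $E^\times=E\setminus\{0\}$, with $n\geq1$.
A K\"ahler metric in the Fubini-Study class can be written as
$\omega=i\p\bar\p\log Q$, where $Q$ is a smooth positive function on
$E^\times$, unique up to a constant factor, with
\begin{equation}\label{hom}
Q(cZ)=|c|^2Q(Z),\qquad c\in\CC\setminus\{0\}.
\end{equation}
Let $A\neq0$ be a Hermitian matrix, and let $\z=y+is$ be the variable in the
upper half-plane $\HH$. Consider the plurisubharmonic functions $\Psi(s,Z)$ on
$\HH\times E^\times$ which are independent of $y$, for which $e^\Psi$ has the
homogeneity (\ref{hom}), and which satisfy
\begin{equation}\label{competitor}
\limsup_{(s,Z')\to(0,Z)}\Psi(s,Z')\leq\log Q(Z),
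\qquad
\Psi(s,Z)\leq\log|e^{sA}Z|^2+C_\Psi.
\end{equation}
Their supremum $u(s,Z)$ is the {\it geodesic ray from $\omega$ in the
direction $A$}. When the eigenvalues of $A$ are integers, it is the ray of a
product test configuration, in the description of \cite{B}. If $u$ is smooth
and the forms $i\p\bar\p u(s,\cdot)$ are K\"ahler, the geodesic equation reads,
in local coordinates on $\PP^n$,
\begin{equation}\label{geodesic}
u_{ss}-u^{j\bar k}u_{sj}u_{s\bar k}=0.
\end{equation}
We remove the motion by automorphisms by setting
\begin{equation}\label{Qs}
Q_s(W)=\exp u(s,e^{-sA}W).
\end{equation}
The ray will be called {\it regular} if $u$ is $C^\infty$ on
$[0,\infty)\times E^\times$ with $Q_0=Q$, if $Q_s$ converges in $C^2$ on the
unit sphere to a positive function $Q_\infty$, and if $i\p\bar\p\log Q_s$ is
positive definite on $\PP^n$ for all $0\leq s\leq\infty$.

\smallskip
The question is then which initial metrics have regular rays. We say that
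$\omega$ is {\it convex} if the real Hessian $D^2Q$ is positive definite on
$E^\times$, that is, if $\sqrt Q$ is a strongly convex norm. This condition is
open in $C^2$ and invariant under $PGL(n+1,\CC)$. It involves no symmetry and
no smallness, as any complex norm is a limit of such norms.

\begin{theorem}\label{main}
For a K\"ahler metric $\omega$ on $\PP^n$ in the Fubini-Study class, the
following are equivalent:

{\rm (a)} $\omega$ is convex;

{\rm (b)} the ray from $\omega$ is regular for every Hermitian $A\neq0$;

{\rm (c)} the ray from $\omega$ is regular for every orthogonal projection $A$
of rank one.
\end{theorem}

If $\omega$ is convex, we can multiply $Q$ by a constant so that, for some
$0\leq\ka<1$,
\begin{equation}\label{pinch}
(1-\ka)|V|^2\leq\tfrac12D^2Q(V,V)\leq(1+\ka)|V|^2,\qquad V\in E.
\end{equation}
These bounds do not deteriorate along any of the rays:

\begin{theorem}\label{rank}
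Assume that $Q$ satisfies {\rm (\ref{pinch})}. Then for every Hermitian
$A\neq0$ the ray is regular, and $Q_s$ satisfies {\rm (\ref{pinch})} with the
same $\ka$ for all $0\leq s\leq\infty$.
\end{theorem}

Lower bounds for a partial Hessian which pass unchanged from the boundary to
the interior were obtained by Guan and Phong \cite{GP} on real tori of low
dimension, and by Hu \cite{H} for weak geodesics on flat K\"ahler manifolds.
For convex data, our problem is one of complex interpolation of norms
\cite{CCRSW,S1}. A foliation by extremal discs is known in that theory even
for measurable data \cite{BCKR}, and the persistence of Hessian bounds is noted
in \cite{CK}. The issue in Theorem \ref{rank} is therefore regularity. For
integer eigenvalues the problem descends to a disc with smooth boundary data,
and smoothness then belongs to the circle of ideas of Lempert \cite{L} and
Semmes \cite{S1}. For general $A$ there is no such disc. The data are
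quasi-periodic on $\p\HH$, and oscillate infinitely often at the boundary point
$\infty$. A singularity of the data at one boundary point can be a real
obstruction. Geodesic segments correspond to data with two jumps, and they can
fail to be $C^\infty$ even for nearby end points \cite{H0}. As far as we know,
the smoothness of the rays in irrational directions is new even for metrics
close to the Fubini-Study metric, and so is the necessity of convexity.

\smallskip
The rays govern a free boundary problem. Let $\la$ lie strictly between the
smallest and the largest eigenvalues of $A$. Let $\varphi_\la$ be the supremum
of the plurisubharmonic functions $\psi$ on $E^\times$, with $e^\psi$
homogeneous as in (\ref{hom}), such that
\begin{equation}\label{envelope}
\psi\leq\log Q,\qquad
\psi(Z)\leq\log|e^{sA}Z|^2-2\la s+C_\psi\quad\hbox{for all } s\geq0.
\end{equation}
Set $D_\la=\{\varphi_\la<\log Q\}\subset\PP^n$, and let $Y_\la\subset\PP^n$ be
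spanned by the eigenvectors with eigenvalue less than $\la$.

\begin{theorem}\label{free}
Let $\omega$ be convex, and set $\tau=\frac12u_s(0,\cdot)\in C^\infty(\PP^n)$.
Assume that $\la$ is not an eigenvalue of $A$. Then

{\rm (a)} $D_\la=\{\tau<\la\}$, and $\la$ is a regular value of $\tau$. In
particular the free boundary $\p D_\la$ is a smooth hypersurface.

{\rm (b)} $\varphi_\la$ is $C^\infty$ on $\overline{D_\la}\setminus Y_\la$, up
to the boundary, and $i\p\bar\p\varphi_\la$ has rank exactly $n-1$ there.

{\rm (c)} In $D_\la$, near $\p D_\la$, the function $\log Q-\varphi_\la$ is
comparable to the square of the distance to $\p D_\la$.
\end{theorem}

If $A$ is an orthogonal projection and $Y=\PP(\ker A)$, then $\varphi_\la$ is
the envelope with Lelong number $\la$ along $Y$, and $D_\la$ is the forbidden
region for sections vanishing to high order on $Y$. For $n=1$, the sets $D_\la$
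form a Hele-Shaw flow \cite{RW4}. Ross and Witt Nystr\"om \cite{RW2} have
proved, on any compact K\"ahler manifold, that $D_\la$ is a smoothly bounded
tubular neighborhood of $Y$ when $\la$ is sufficiently small. For general
metrics this fails for larger $\la$, already on $\PP^1$ \cite{RW4}. By Theorem
\ref{free}, it holds for convex metrics in the whole range $0<\la<1$, since
$\tau$ has no critical value in this range.

\medskip
Our results are limited to projective space and to the directions of vector
fields. It would be desirable to find the substitute for convexity on other
manifolds. We also do not know whether the limit $Q_\infty$ is always
$C^\infty$ when $A$ is irrational.

\medskip
The three theorems are proved in \S5. The leaves of the Monge-Amp\`ere
foliation are constructed in \S2. The main step is in \S3, where it is shown
that their infinitesimal variations never vanish, and grow more slowly than any
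power of $|y|$. The growth estimate adapts the compactness method of Avellaneda
and Lin \cite{AL} in homogenization (see also \cite{AFK} for linearized
equations). Smoothness of the foliation is deduced in \S4.

\section{The general set-up}

In \S\S2--4 we assume (\ref{pinch}), and use unitary coordinates in which $A$
is diagonal. We write $\xi\cdot Z=\sum\xi_jZ_j$, and set
\begin{equation}\label{FN}
F(y,W)=Q(e^{iyA}W),\qquad \frac{\p F}{\p\bar W}(y,W)=W+N(y,W),
\end{equation}
with $F(y,0)=0$ and $N(y,0)=0$. By (\ref{pinch}), the real derivative $D_WN$ is
symmetric with norm at most $\ka$, so $N$ is $\ka$-Lipschitz in $W\in E$. By
(\ref{hom}),
\begin{equation}\label{euler}
N(y,cW)=cN(y,W),\qquad W\cdot\p_WF=F.
\end{equation}
All the derivatives of $N$ are bounded when $y\in\RR$ and $W$ stays in a
compact subset of $E^\times$.

Let $m_\z$ be the harmonic measure of $\z\in\HH$ on $\RR$, and let
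$\|\cdot\|_\z$ be the norm of $L^2(m_\z)$. Any two of these norms are
equivalent. We denote by $H^2$ the $E$-valued Hardy space of the disc,
transported to $\HH$ by a conformal map, and identify its elements with their
boundary values. It is a closed subspace of $L^2(m_\z)$ which contains the
bounded holomorphic maps and is invariant under real translations. For
$g,\gamma\in H^2$, the product $\gamma\cdot g$ is the Poisson integral of its
boundary values, and
\begin{equation}\label{cauchy}
|g(\z)|\leq\|g\|_\z,\qquad (\im\z)\,|g'(\z)|\leq\|g\|_\z.
\end{equation}

Let $M(y,V)$ be measurable in $y$ and $\ka$-Lipschitz in $V\in E$, with
$M(\cdot,0)\in L^2(m_i)$. We consider the boundary problem
\begin{equation}\label{RH}
g,\gamma\in H^2,\qquad \bar\gamma=g+M(y,g)\quad\hbox{on }\RR.
\end{equation}

\begin{lemma}\label{solve}
{\rm (a)} For each $\z\in\HH$ and $V\in E$, there is exactly one solution of
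{\rm (\ref{RH})} with $g(\z)=V$.

{\rm (b)} Let $(g,\gamma)$ be a solution, let $\tilde g,\tilde\gamma\in H^2$,
and set $e=\overline{\tilde\gamma}-\tilde g-M(y,\tilde g)$. Then for all
$\z\in\HH$,
\begin{equation}\label{stable}
\|g-\tilde g\|_\z+\|\gamma-\tilde\gamma\|_\z
\leq C\big(|g(\z)-\tilde g(\z)|+\|e\|_\z\big),
\end{equation}
where $C$ depends only on $\ka$.
\end{lemma}

\noindent{\it Proof}: Let $\Pi$ be the orthogonal projection of $L^2(m_\z)$
onto the elements of $H^2$ which vanish at $\z$. Its kernel is
$\overline{H^2}$. Thus (\ref{RH}), together with $g(\z)=V$, is equivalent to
$g=V-\Pi M(\cdot,g)$, and the right hand side is a contraction of $L^2(m_\z)$.
This proves (a). In (b), we have
$\tilde g=\tilde g(\z)-\Pi(M(\cdot,\tilde g)+e)$, and hence
\[
(1-\ka)\|g-\tilde g\|_\z\leq|g(\z)-\tilde g(\z)|+\|e\|_\z.
\]
Finally, $|\gamma-\tilde\gamma|\leq2|g-\tilde g|+|e|$ on $\RR$. Q.E.D.

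\medskip
A non-zero solution for $M=N$ will be called a {\it leaf}, and denoted by
$(h,\eta)$ or simply by $h$. Thus $\eta=\p_WF(y,h)$ on $\RR$. These are the
extremal discs of complex interpolation and their duals \cite{CCRSW,BCKR}. By
(\ref{euler}), the holomorphic function $\eta\cdot h$ has the real boundary
values $F(y,h)$. It is therefore a positive constant:
\begin{equation}\label{const}
\eta\cdot h=c(h)\ \hbox{ on }\HH,\qquad F(y,h(y))=c(h)\ \hbox{ on }\RR.
\end{equation}
The second identity gives $|h|+|\eta|\leq C\sqrt{c(h)}$ on $\RR$, hence on
$\HH$. The first then gives $|h|\geq C^{-1}\sqrt{c(h)}$.

We fix a compact interval in $(0,\infty)$, and let $\cF$ be the family of
leaves with $c(h)$ in this interval. Their values lie in a fixed compact subset
of $E^\times$. All estimates below are uniform over $\cF$.

Along a leaf, set $B(y)=D_WN(y,h(y))$. The linearized problem, with source $r$,
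is
\begin{equation}\label{lin}
g,\gamma\in H^2,\qquad\bar\gamma=g+Bg+r\quad\hbox{on }\RR.
\end{equation}
Its solutions with $r=0$ are the {\it Jacobi fields} along $h$. Write
$\delta_tg=g(\cdot+t)-g$. Comparing a solution of (\ref{lin}) with its
translate by means of (\ref{stable}), we find
\begin{equation}\label{diff}
\|\delta_tg\|_\z+\|\delta_t\gamma\|_\z\leq
C\big(|\delta_tg(\z)|+\|(\delta_tB)\,g(\cdot+t)\|_\z+\|\delta_tr\|_\z\big).
\end{equation}
Whenever the right hand side is $O(|t|)$, the derivatives $g'$ and $\gamma'$
belong to $H^2$, as weak limits of difference quotients.

\begin{lemma}\label{leafsmooth}
The leaves in $\cF$ are smooth on $\overline\HH$, and
$|h^{(k)}|+|\eta^{(k)}|\leq C_k$ for each $k$.
\end{lemma}

\noindent{\it Proof}: Set $\|g\|_*=\sup_{y}\|g\|_{y+i}$. This norm is
equivalent to the supremum of the $L^2$ norms of $g$ over unit intervals. Let
$|t|\leq1$. As $h$ is bounded, $|\delta_th^{(k)}(y+i)|\leq C_k|t|$ by Cauchy's
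estimates.

The translate of $(h,\eta)$ by $t$ solves (\ref{RH}), for $M=N$, with an error
$|e|\leq C|t|$. By (\ref{stable}), we have $h',\eta'\in H^2$ and
$\|h'\|_*\leq C$. In particular $h$ and $B$ are uniformly $C^{1/2}$ on $\RR$.

Now $(h',\eta')$ solves (\ref{lin}) with $r=(\p_yN)(y,h)$, and
$\|r'\|_*\leq C$. So (\ref{diff}) gives $\|\delta_th'\|_*\leq C|t|^{1/2}$. It
follows that on unit intervals $h'$ is uniformly bounded in the Sobolev space
$W^{1/3,2}$, and hence in $L^4$. Then $\delta_tB$ is $O(|t|)$ in $L^4$ on unit
intervals, and a second application of (\ref{diff}), with H\"older's
inequality, gives $\|h''\|_*\leq C$. Thus $B$ is Lipschitz.

Assume that $\|h^{(k)}\|_*\leq C$ for some $k\geq2$, so that the lower
derivatives are bounded. Then $h^{(k)}$ solves (\ref{lin}) with a source $r$
which involves only $y,h,\dots,h^{(k-1)}$, and $\|r'\|_*\leq C$. By
(\ref{diff}), $\|h^{(k+1)}\|_*\leq C$. Thus all derivatives of $h$, and of
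$\eta=\p_WF(y,h)$, are bounded on $\RR$, and the Poisson formula completes the
proof. Q.E.D.

\section{The Jacobi fields}

We begin with the behavior of Jacobi fields far from the real axis. Seen from
there, the boundary data oscillate rapidly, and the problem homogenizes.

\begin{proposition}\label{homog}
Let $\im\z_j\to\infty$, $W_j\to W\neq0$, and $V_j\to V$. Let $(h_j,\eta_j)$ be
the leaf with $h_j(\z_j)=W_j$, and let $(g_j,\gamma_j)$ be the Jacobi field
along it with $g_j(\z_j)=V_j$. Then

{\rm (a)} $(\im\z_j)\,g_j'(\z_j)\to0$;

{\rm (b)} $\eta_j(\z_j)$ and $\gamma_j(\z_j)$ converge to limits which depend
only on $W$ and $V$.
\end{proposition}

\noindent{\it Proof}: Let $\alpha=(\alpha_1,\dots,\alpha_d)$ be a basis of the
additive group generated by the eigenvalues of $A$. Then $k\cdot\alpha\neq0$
for $k\in{\bf Z}^d\setminus\{0\}$, and there is a diagonal unitary
representation $R_\theta$ of $\TT^d=(\RR/2\pi{\bf Z})^d$ with
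$R_{y\alpha}=e^{iyA}$. Define ${\mathcal N}(\theta,W)$ from $Q(R_\theta W)$ as
in (\ref{FN}), so that $N(y,W)={\mathcal N}(y\alpha,W)$.

Following Helson and Lowdenslager \cite{HL}, call a function on $\TT^d$
{\it analytic} if its Fourier coefficients vanish for $k\cdot\alpha<0$. The
proof of Lemma \ref{solve}(a) applies in $L^2(\TT^d)$, with $\Pi$ the
projection onto the frequencies $k\cdot\alpha>0$. It gives analytic functions
$H,K$ with
\[
\bar K=H+{\mathcal N}(\theta,H),\qquad \hat H(0)=W.
\]
The function $K\cdot H=Q(R_\theta H)$ is real and analytic, so it is a positive
constant. Hence the values of $H$ and of all the $h_j$ lie in one compact
subset of $E^\times$. Let $b(\theta,Z)$ be a bounded Lipschitz function on
$\TT^d\times E$ which agrees with $D_W{\mathcal N}$ when $Z$ is in this set. By
the same contraction argument, there are analytic functions $G,\Gamma$ in
$L^2(\TT^d)$ with
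\[
\bar\Gamma=G+b(\theta,H)G,\qquad\hat G(0)=V.
\]

Fix $\e>0$. Choose finite Fourier sums $\tilde G,\tilde\Gamma$ of $G,\Gamma$,
containing the constant terms, which are within $\e$ of them in $L^2$. Set
$R=1+\sup|\tilde G|$. Choose next such sums $\tilde H,\tilde K$ within $\e/R$
of $H,K$. The functions
\[
e_1=\overline{\tilde K}-\tilde H-{\mathcal N}(\theta,\tilde H),\qquad
e_2=\overline{\tilde\Gamma}-\tilde G-b(\theta,\tilde H)\tilde G
\]
are continuous, and their $L^2(\TT^d)$ norms are at most $C\e/R$ and $C\e$
respectively, with $C$ independent of $\e$.

We restrict these functions to the line $\theta=y\alpha$. A finite analytic sum
$\sum c_ke^{ik\cdot\theta}$ extends to the bounded holomorphic function
$\sum c_ke^{i\z k\cdot\alpha}$ on $\HH$. As $\im\z\to\infty$, it tends to
$c_0$, and its derivative decays exponentially, uniformly in $\re\z$.
Furthermore, for any continuous function $\phi$ on $\TT^d$, the integral
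$\int\phi(y\alpha)\,dm_{\z_j}$ tends to the mean of $\phi$. Indeed, for
$\phi=e^{ik\cdot\theta}$ its modulus is $e^{-|k\cdot\alpha|\,\im\z_j}$, and
trigonometric polynomials are dense. Applying this to $|e_1|^2$ and using
(\ref{stable}), we obtain
\[
\limsup_j\big(\|h_j-\tilde H\|_{\z_j}+\|\eta_j-\tilde K\|_{\z_j}\big)
\leq C\e/R.
\]
The pair $(\tilde G,\tilde\Gamma)$ solves the Jacobi equation along $h_j$ with
the error
\[
e_2+\big(b(y\alpha,\tilde H)-b(y\alpha,h_j)\big)\tilde G,
\]
which is bounded by $|e_2|+CR\,|h_j-\tilde H|$. By (\ref{stable}) again,
\[
\limsup_j\big(\|g_j-\tilde G\|_{\z_j}+\|\gamma_j-\tilde\Gamma\|_{\z_j}\big)
\leq C\e.
\]
In view of (\ref{cauchy}), the three quantities $(\im\z_j)|g_j'(\z_j)|$,
$|\eta_j(\z_j)-\hat K(0)|$ and $|\gamma_j(\z_j)-\hat\Gamma(0)|$ have upper
limits at most $C\e$. Now let $\e\to0$. Q.E.D.

\medskip
No rate of convergence is asserted, and this is why no Diophantine condition
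enters. Part (a) is nevertheless enough to exclude any power growth. Let $\cS$
be the space of smooth functions $r$ on $\RR$ such that
\[
|r^{(k)}(y)|\leq C_{k,\e}(1+|y|)^\e\qquad\hbox{for all }k\geq0,\ \e>0.
\]
It is closed under products. A subset of $\cS$ is bounded if the same constants
$C_{k,\e}$ serve for all its elements.

\begin{lemma}\label{growth}
Let $(g,\gamma)$ solve {\rm (\ref{lin})} along a leaf in $\cF$. If $g(i)$ stays
bounded and $r$ stays in a bounded subset of $\cS$, then $g$ and $\gamma$ stay
in a bounded subset of $\cS$. In particular they are smooth on $\overline\HH$.
\end{lemma}

\noindent{\it Proof}: Call a function $r$ on $\RR$ {\it slow} if, for each
$\e>0$, we have $\|r\|_\z\leq C_\e|\z|^\e$ on $\{\im\z\geq1\}$. The elements of
$\cS$ are slow. We show first that $g$ is slow whenever $r$ is.

Let $\sigma(s)$ be the supremum of $(\im\z)|g_0'(\z)|$ over all $\z$ with
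$\im\z\geq s$, and all Jacobi fields $g_0$ along leaves in $\cF$ with
$|g_0(\z)|=1$. It is bounded, by (\ref{cauchy}) and (\ref{stable}). By
Proposition \ref{homog}(a) and compactness, $\sigma(s)\to0$ as $s\to\infty$.
Given $\z$, let $g_0$ be the Jacobi field with $g_0(\z)=g(\z)$. Then
$\|g-g_0\|_\z\leq C\|r\|_\z$, and so
\begin{equation}\label{gronwall}
(\im\z)\,|g'(\z)|\leq\sigma(\im\z)\,|g(\z)|+C\|r\|_\z.
\end{equation}
Let $\z=y+is$ with $s\geq1$, and set $L=|\z|$. Join $i$ to $\z$ by the
polygonal path with vertices $i$, $iL$, $y+iL$, $\z$. It lies in the disc of
radius $2L$, and its hyperbolic length is at most $2\log L+1$. The integral of
$\sigma$ along it, with respect to hyperbolic length, is at most
$\e\log L+C_\e$. By (\ref{gronwall}) and Gronwall's inequality,
$|g(\z)|\leq C_\e L^{3\e}$. Since $\|g\|_\z\leq C(|g(\z)|+\|r\|_\z)$, the
function $g$ is slow.

By Lemma \ref{leafsmooth}, all derivatives of $B$ are bounded. We now argue by
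induction on $k$. If $g,\dots,g^{(k-1)}$ are slow, then (\ref{diff}), applied
to $g^{(k-1)}$, shows that $g^{(k)}$ and $\gamma^{(k)}$ are in $H^2$. They
solve (\ref{lin}) with the slow source
\[
r^{(k)}+\sum_{l=1}^k\binom klB^{(l)}g^{(k-l)},
\]
and $g^{(k)}(i)$ is bounded by (\ref{cauchy}). Thus $g^{(k)}$ is slow. The
Sobolev inequality on unit intervals gives the pointwise bounds for $g$, and
(\ref{lin}) gives those for $\gamma$. All the constants are uniform. Q.E.D.

\medskip
We can now establish the maximum rank property. The use of the pairing
$\gamma\cdot g$ is modeled on Lempert's theory of stationary discs \cite{L}.

\begin{proposition}\label{maxrank}
Let $(g,\gamma)$ be a Jacobi field which is not identically zero. Then $g$ has
no zero on $\overline\HH$, and on $\overline\HH$ we have
\begin{equation}\label{twosided}
(1-\ka)|g|^2\leq\re(\gamma\cdot g)\leq(1+\ka)|g|^2.
\end{equation}
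\end{proposition}

\noindent{\it Proof}: Set $q=\re(\gamma\cdot g)$. On $\RR$, this is the real
inner product of $(I+B)g$ with $g$, and $I+B$ is symmetric with eigenvalues in
$[1-\ka,1+\ka]$. Thus $q\geq(1-\ka)|g|^2$ and $q\geq(1+\ka)^{-1}|\gamma|^2$ on
$\RR$. Taking Poisson integrals, we find for $\z\in\HH$
\[
q(\z)\geq(1-\ka)\|g\|_\z^2\geq(1-\ka)|g(\z)|^2,\qquad
q(\z)\geq(1+\ka)^{-1}|\gamma(\z)|^2.
\]
Together with $q\leq|\gamma||g|$, this gives (\ref{twosided}). It also shows
that $q>0$ in $\HH$, so $g$ has no zero there. If $g(y_0)=0$ at a real point,
then $\gamma(y_0)=0$ by the boundary condition. The positive harmonic function
$q$, which is smooth on $\overline\HH$ by Lemma \ref{growth}, would then vanish
to second order at $y_0$. This contradicts the Hopf lemma. Q.E.D.

\section{Smoothness of the foliation}

For $W\in E^\times$, let $(h(\cdot,W),\eta(\cdot,W))$ be the leaf with
$h(i,W)=W$.

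\begin{proposition}\label{smooth}
The maps $h$ and $\eta$ are $C^\infty$ on $\overline\HH\times E^\times$. Their
derivative with respect to $W$ in a direction $V$ is the Jacobi field with
$g(i)=V$. For each $\z\in\overline\HH$, the map $h(\z,\cdot)$ is a
diffeomorphism of $E^\times$.
\end{proposition}

\noindent{\it Proof}: The solutions of the linearized problem may be unbounded,
so we construct Taylor polynomials directly instead of using the implicit
function theorem. Fix $k\geq1$, let $W$ range over a compact subset of
$E^\times$, and write $(h,\eta)$ for the corresponding leaf.

We define pairs $(g_l(V),\gamma_l(V))$, $1\leq l\leq k$, which are homogeneous
polynomials of degree $l$ in the real coordinates of $V$, with coefficients in
$H^2$. For $l=1$, we take the Jacobi field with value $V$ at $i$. For $l\geq2$,
we take the solution of (\ref{lin}) with $g_l(i)=0$ whose source is the term of
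degree $l$ in the Taylor expansion at $V=0$ of
\[
N\big(y,h+g_1(V)+\dots+g_{l-1}(V)\big).
\]
The coefficients of this source are sums of products of derivatives of $N$
along $h$ with coefficients of $g_1,\dots,g_{l-1}$. By Lemmas \ref{leafsmooth}
and \ref{growth} and induction, all the coefficients lie in a bounded subset of
$\cS$. Set
\[
\tilde h=h+\sum_{l=1}^kg_l(V),\qquad
\tilde\eta=\eta+\sum_{l=1}^k\gamma_l(V),\qquad
e=\overline{\tilde\eta}-\tilde h-N(y,\tilde h).
\]
By construction, $-e(y)$ is the difference between the function
$V\mapsto N(y,\tilde h(y))$ and its Taylor polynomial of degree $k$.

Take $\e=1/(4k+4)$. The coefficients of the $g_l$ and $\gamma_l$ are bounded by
$\Lambda(y)=C(1+|y|)^\e$, with $C\geq1$. We claim that
\begin{equation}\label{remainder}
|e(y)|\leq C\big(\Lambda(y)|V|\big)^{k+1}.
\end{equation}
If $\Lambda|V|$ is less than a small constant $c_0$, then $\tilde h(y)$ stays
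in a fixed compact subset of $E^\times$, and (\ref{remainder}) is Taylor's
formula in the variable $\Lambda V$. If $\Lambda|V|\geq c_0$, it is enough to
note that $|e|\leq|\tilde\eta|+2|\tilde h|\leq C(1+\Lambda|V|)^k$.

Since $\Lambda^{k+1}\in L^2(m_i)$ and $\tilde h(i)=W+V$, it follows from
(\ref{stable}) that
\[
\|h(\cdot,W+V)-\tilde h\|_i+\|\eta(\cdot,W+V)-\tilde\eta\|_i\leq C|V|^{k+1},
\]
uniformly in $W$. Hence the differences of order $k+1$, with step $V$, of the
map $W\mapsto(h,\eta)\in L^2(m_i)$ are $O(|V|^{k+1})$. As $k$ is arbitrary, the
pure derivatives of all orders of this map in each real coordinate of $W$ are
locally bounded, and the map is $C^\infty$. The case $k=1$ identifies its
derivative.

On $\RR\times E^\times$, the pure derivatives of $h$ and $\eta$ of all orders,
in $y$ as well (Lemma \ref{leafsmooth}), are locally square integrable. The sum
of the pure derivatives of order $2k$ is an elliptic operator, so $h$ and
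$\eta$ are smooth on $\RR\times E^\times$. Given a bounded interval, split the
boundary values with a cut-off function in $y$ equal to $1$ near it. The
Poisson integral of the compactly supported part is smooth on
$\overline\HH\times E^\times$. The Poisson integral of the other part is smooth
up to the interval, because of the smooth dependence on $W$ in $L^2(m_i)$. This
proves the first two assertions.

By Proposition \ref{maxrank}, $h(\z,\cdot):E^\times\to E^\times$ is a local
diffeomorphism for each $\z\in\overline\HH$. By (\ref{euler}) and uniqueness,
$h(\z,cW)=c\,h(\z,W)$. The map is therefore proper, and is a covering. Since
$E^\times$ is simply connected, it is a diffeomorphism. Q.E.D.

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{rank}}

By Proposition \ref{smooth} and (\ref{const}), the formula
\[
U\big(\z,h(\z,W)\big)=c\big(h(\cdot,W)\big)
\]
defines a smooth function $U$ on $\overline\HH\times E^\times$. It is constant
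along each leaf, has the homogeneity (\ref{hom}), and equals $F$ over $\RR$.

Let $(g,\gamma)$ be the derivative of $(h,\eta)$ in a direction $V$. By the
second identity in (\ref{const}), the derivative of $c$ is $2\,\re(\eta\cdot g)$
at each point of $\RR$, and hence, by the Poisson formula, at each point of
$\HH$. Since $g(\z)$ is an arbitrary vector, we obtain the first of the
identities
\begin{equation}\label{gradient}
(\p_WU)(\z,h)=\eta,\qquad
\tfrac12(D_W^2U)(\z,h)\,(g,g)=\re(\gamma\cdot g),
\end{equation}
and the second follows by differentiation. By Proposition \ref{maxrank}, each
$U(\z,\cdot)$ satisfies (\ref{pinch}). In particular $U(\z,W)/|W|^2$ lies
between $1-\ka$ and $1+\ka$.

By Proposition \ref{homog}(b) and (\ref{gradient}), the function $U(is_j,\cdot)$
and its first two derivatives at $W_j$ converge to limits depending only on
$W$, whenever $s_j\to\infty$ and $W_j\to W\neq0$. Thus $U(is,\cdot)$ converges
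in $C^2$ on compact subsets of $E^\times$, and the limit also satisfies
(\ref{pinch}). Now any $C^2$ function $\tilde Q$ satisfying (\ref{hom}) and
(\ref{pinch}) defines a positive definite form $i\p\bar\p\log\tilde Q$ on
$\PP^n$, since this form equals $\tilde Q^{-1}i\p\bar\p\tilde Q$ on
$\ker\p\tilde Q$. So it only remains to show that $Q_s=U(is,\cdot)$.

If $h$ is a leaf and $t$ is real, then $e^{itA}h(\cdot+t)$ is a leaf with the
same constant. Hence $U(\z,e^{itA}W)=U(\z+t,W)$, and the function
\[
\tilde u=\log U(\z,e^{-i\z A}Z)=\log U(is,e^{sA}Z)
\]
is independent of $y$. It satisfies (\ref{competitor}), and it is constant
along the curves $Z=f(\z)=e^{i\z A}h(\z)$, which foliate
$\overline\HH\times E^\times$. Along such a curve, by (\ref{gradient}),
\begin{equation}\label{holo}
\p_Z\tilde u=c(h)^{-1}e^{-i\z A}\eta,\qquad
-\tfrac i2\,\tilde u_s=\p_\z\tilde u=-\p_Z\tilde u\cdot f',
\end{equation}
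and these functions are holomorphic in $\z$. This means that $(1,f')$ is in the
kernel of the complex Hessian of $\tilde u$. As the Hessian is non-negative in
the $Z$ directions, $\tilde u$ is plurisubharmonic, and it solves
(\ref{geodesic}). Hence $\tilde u\leq u$.

Conversely, let $\Psi$ be as in (\ref{competitor}). Since $|e^{sA}f|=|h|$, the
subharmonic function $\Psi(s,f(\z))$ is bounded above on $\HH$, and its upper
limits on $\RR$ are at most $\log c(h)$. By the maximum principle it is at most
$\log c(h)$ everywhere, that is, $\Psi\leq\tilde u$. Thus $u=\tilde u$. Theorem
\ref{rank} is proved.

\subsection{Proof of Theorem \ref{main}}

Theorem \ref{rank} shows that (a) implies (b), and (c) is a special case of
(b). Assume (c). Let $\ell\neq0$ be a complex linear form on $E$. In suitable
unitary coordinates it is a multiple of the last coordinate $Z_n$, and we take
$A$ to be the projection onto the last axis. For $z\in\CC^n$, set
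\[
\phi(z)=\log Q(z,1),\qquad v(s,z)=u(s,(z,1))-2s.
\]
The function $\phi$ tends to $+\infty$ at infinity. Let $m$ be its minimum.
Then
\begin{equation}\label{sandwich}
m\leq v(s,z)\leq\phi(z).
\end{equation}
The first inequality holds because $\log|Z_n|^2+2s+m$ satisfies
(\ref{competitor}). For the second, note that for each $\Psi$ as in
(\ref{competitor}), the function $\Psi-2s$ is convex and bounded above in $s$,
and so is non-increasing.

The functions $\phi_s(w)=\log Q_s(w,1)=v(s,e^sw)$ converge by assumption,
locally in $C^2$, to a strictly plurisubharmonic function $\phi_\infty$. For
fixed $w$ and $t=e^{i\z}$, the function
\[
t\longmapsto v(-\log|t|,w/t)=\phi_s(e^{-iy}w)
\]
is bounded and subharmonic on the punctured unit disc. Its mean and its maximum
over the circle $|t|=e^{-s}$ have therefore the same limit as $s\to\infty$. It
follows that $\phi_\infty(e^{iy}w)=\phi_\infty(w)$. So the real Hessian of
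$\phi_\infty$ at the origin is Hermitian, and hence positive definite. There is
then a $\rho>0$ such that $D^2\phi_s>0$ on $\{|w|<\rho\}$ for all large $s$.

For large $s$, the ball $\{|z|<\rho e^s\}$ contains all the minimum points of
$\phi$, and $D_z^2v(s,\cdot)>0$ on this ball. By (\ref{sandwich}), each minimum
point of $\phi$ is a minimum point of $v(s,\cdot)$. We conclude that $\phi$ has
exactly one minimum point, and that $D^2\phi\geq D_z^2v>0$ at that point.

Let ${\mathcal B}=\{Q\leq1\}\subset E$. We have shown that for each $\ell\neq0$
the function $\re\ell$ attains its maximum over ${\mathcal B}$ at a single
point. Thus each supporting hyperplane of the convex hull of ${\mathcal B}$
meets the hull in a single point, which belongs to ${\mathcal B}$. So the
boundary of the hull lies in ${\mathcal B}$, and since ${\mathcal B}$ is
star-shaped, it is convex.

Every $Z\in\p{\mathcal B}$ is now the maximum point for some $\ell$, and
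$\ker\ell=\ker\p Q(Z)$. The non-degeneracy of the minimum of $\phi$ says that
$D^2Q(Z)$ is positive definite on this kernel. By (\ref{hom}), $D^2Q(Z)$ is
also positive definite on the line $\CC Z$. The two subspaces are orthogonal
for $D^2Q(Z)$, because $\p Q(cZ)=\bar c\,\p Q(Z)$ annihilates $\ker\ell$ for
all $c\neq0$. Hence $D^2Q(Z)>0$, and $\omega$ is convex. Theorem \ref{main} is
proved.

\subsection{Proof of Theorem \ref{free}}

We use the Legendre duality of Ross and Witt Nystr\"om \cite{RW1}, which takes
here the form
\begin{equation}\label{legendre}
\varphi_\la(Z)=\inf_{s\geq0}\big(u(s,Z)-2\la s\big).
\end{equation}
Indeed, if $\psi$ satisfies (\ref{envelope}), then $\psi+2\la s$ satisfies
(\ref{competitor}), and so $\psi\leq u-2\la s$. On the other hand, the infimum
satisfies (\ref{envelope}), and it is plurisubharmonic by Kiselman's minimum
principle \cite{K}: the infimum over $s$ of a plurisubharmonic function on
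$\HH\times E^\times$ which is independent of $y$ is plurisubharmonic, or
identically $-\infty$.

The function $u$ is convex in $s$, so (\ref{legendre}) gives
$D_\la=\{\tau<\la\}$. Since $u-\log|e^{sA}Z|^2$ is bounded, $\frac12u_s(s,Z)$
increases, as $s\to\infty$, to the largest eigenvalue $a(Z)$ for which the
corresponding component of $Z$ is non-zero. Thus $\varphi_\la=-\infty$ on
$Y_\la$, while $a(Z)>\la$ and $\varphi_\la$ is finite outside $Y_\la$.

We claim that at any point where $u_s=2\la$,
\begin{equation}\label{strict}
d_Zu_s\neq0\qquad\hbox{and}\qquad u_{ss}>0.
\end{equation}
By (\ref{holo}), the real function $u_s$ is holomorphic along the curves $f$,
and so is constant along them. The diffeomorphisms
$\Theta_s:[f(0)]\mapsto[f(is)]$ of $\PP^n$ satisfy therefore
$u_s(s,\cdot)\circ\Theta_s=2\tau$. If $d_Zu_s$ vanishes at one point of the
path $s\mapsto(s,[f(is)])$, it vanishes along the whole path. In local
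coordinates on $\PP^n$ we have $u_{j\bar k}(f^j)'=-u_{\z\bar k}$, so $[f(is)]$
is then a fixed point $[Z]$. Hence $u_s(s,Z)$ is constant in $s$, and equal to
$2a(Z)$. This is impossible if $u_s=2\la$, as $\la$ is not an eigenvalue. The
second inequality in (\ref{strict}) follows from the first and
(\ref{geodesic}). The case $s=0$ proves (a).

For $[Z]\in\overline{D_\la}\setminus Y_\la$ we have $\tau(Z)\leq\la<a(Z)$. By
(\ref{strict}), there is a unique $s(Z)\geq0$ with $u_s(s(Z),Z)=2\la$. Since
$u$ is smooth up to $s=0$, the implicit function theorem shows that $s(Z)$ is
smooth up to $\p D_\la$, where it vanishes exactly to first order. Thus
$\varphi_\la=u(s(Z),Z)-2\la s(Z)$ is smooth on
$\overline{D_\la}\setminus Y_\la$, and
\[
(\varphi_\la)_{j\bar k}=u_{j\bar k}-\frac{u_{sj}u_{s\bar k}}{u_{ss}}.
\]
This matrix differs from a positive definite one by a matrix of rank one, and
its determinant vanishes by (\ref{geodesic}). Its rank is therefore $n-1$,
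which proves (b). Finally, Taylor's formula at $s(Z)$ gives
\[
\log Q-\varphi_\la=\tfrac12u_{ss}(s(Z),Z)\,s(Z)^2+O\big(s(Z)^3\big),
\]
and (c) follows from (\ref{strict}). Theorem \ref{free} is proved.

\end{document}
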